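\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[One ray determines the source]{One ray of boundary data determines the source in the $k$-Hessian equation}
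\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of $f$ in $\sigma_k(D^2u)=f$, $2\le k\le n$, from normal derivatives of admissible solutions. The known large-data uniqueness theorems use a uniformly convex domain, the whole boundary, and a ray of boundary values $t\phi_E=t|P_Ex|^2/2$ for every $(k-1)$-plane $E$. We prove that one ray suffices once it is translated by an explicit function $g_*$, which can be taken arbitrarily small in any given $C^m$ norm. On every strictly $(k-1)$-convex domain, the responses to $g_*+t\phi_E$, for one $E$ and for $t$ in any interval, determine every positive smooth source. Observation on an arbitrary open subset of the boundary is enough, with one ray if the domain is uniformly convex and with at most $\binom n2$ rays in general. For the untranslated rays, we show that any infinite set of planes determines every nonnegative $L^1$ source, and we prove a partial data theorem on uniformly convex domains.
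\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $k$-Hessian operator assigns to a function the $k$-th elementary symmetric polynomial $\sigma_k$ of the eigenvalues of its Hessian. This scale of operators begins with the Laplacian and ends with the Monge--Amp\`ere operator; see \cite{CNS,TW,Wang} for the general theory. The operator is elliptic at \emph{admissible} functions, those whose Hessians lie in the cone
\[
\Gamma_k=\{A=A^T:\ \sigma_j(A)>0\text{ for }1\le j\le k\}.
\]

Throughout, $2\le k\le n$ and $q=n-k+1$. The domain $\Omega\subset\R^n$ is bounded, connected, smooth and \emph{strictly $(k-1)$-convex}. This means that the second fundamental form $\II$ of $\p\Omega$, taken positive for balls, satisfies $\sigma_j(\II)>0$ for $1\le j\le k-1$. For $k=n$ this is uniform convexity. For $k=2$ it is positivity of the mean curvature, which allows, for instance, thin solid tori in $\R^3$. These are exactly the smooth domains on which
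\begin{equation}\label{eq:forward}
\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\p\Omega
\end{equation}
has an admissible solution in $C^\infty(\ol\Omega)$ for all smooth $g$ and all positive $f\in C^\infty(\ol\Omega)$ \cite{CNS}. The Dirichlet-to-Neumann (DN) map is
\[
\Lambda_f(g)=\p_\nu u|_{\p\Omega},
\]
with $\nu$ the outer unit normal. If $g$ is defined on $\ol\Omega$, then $\Lambda_f(g)$ refers to its trace.

One boundary value never determines $f$. Indeed, adding a small nonzero $\psi\in C_c^\infty(\Omega)$ to $u$ changes the source and preserves the Cauchy data. The responses to a one-parameter family of boundary values depend on $n$ variables, as $f$ does, so such a family might be enough.

\begin{question}\label{Q}
Does one ray of boundary values determine $f$? If so, how much of the boundary must be observed?
\end{question}

\para{Earlier literature}
Linearization of the DN map, which goes back to Isakov \cite{Isa}, has been used to recover sources in planar Monge--Amp\`ere and fully nonlinear equations \cite{LL,LLW,UZ1}, and in higher dimensions under analyticity assumptions \cite{UZ1}. The linearization of \eqref{eq:forward} is an anisotropic conductivity equation, so the recent preprints \cite{OAI,CFKU} on the smooth anisotropic Calder\'on problem with local data are also relevant. All these arguments need an infinite-dimensional set of boundary values. We do not use them.

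C\^arstea and Ghosh \cite{CG} introduced large cylindrical boundary values for $k=n$ and obtained the X-ray transform of $f$. The work closest to ours is that of Lin \cite{Lin}, who treated all $2\le k\le n$. Let $P_E$ be the orthogonal projection onto $E\in\Gr(k-1,n)$, and let $\phi_E=|P_Ex|^2/2$. Lin proved that, on a uniformly convex domain, a positive smooth $f$ is determined by $\Lambda_f(t\phi_E)$ on all of $\p\Omega$, for all $E$ and all large $t$. For $k=n$, Uhlmann and Zimmermann \cite{UZ2} extended this to nonnegative $L^1$ sources on uniformly convex $C^{1,1}$ domains. They measure the extremal boundary slope, again for all $E$ and on the whole boundary.

The idea of storing many experiments in one irregular input is known for evolution equations \cite{CY,HLO}. Our way of reading the stored information resembles the proofs that very lacunary series satisfy no algebraic differential equation; see \cite{LR}.

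\para{Difficulties and ideas of the proof}
We start from the observation of \cite{CG,Lin} that, for large data of rank $k-1$, the equation degenerates to Poisson equations on $q$-dimensional affine sections, and that barriers justify this limit. Two obstacles have to be overcome.

First, sections of a nonconvex domain may be singular and may change topology, so the globally smooth corrections of \cite{CG,Lin} are not available. We work in a thin slab around one transversal section, and obtain barriers by raising and lowering the boundary value near the sides of the slab. This gives an expansion of $\Lambda_f(t\phi_E+g)$ to all orders, without any analysis at glancing points.

Second, the leading source-dependent term along one ray has an infinite-dimensional kernel. We therefore use the higher coefficients $a_i(f,g)$, which are polynomials in $g$. We choose a function $g_*$ that is extremely well approximated by smooth functions, but oscillates too much to satisfy any polynomial relation of this kind. The ray through $g_*$ then determines $a_i(f,g)$ for \emph{every} smooth $g$. The parts linear in $g$ contain the DN map of $\Delta-\lambda\rho$ on each section, where $\rho$ is a known multiple of $f$. Thus $f$ is recovered on each section separately.

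\para{Mathematical formulations}
Choose Cartesian coordinates $x=(y,z)\in\R^{k-1}\times\R^q$, with any origin, and an affine function $\ell(z)$ that is positive on $\ol\Omega$. Put
\begin{equation}\label{eq:profile}
\phi=\frac{|y|^2}{2\ell(z)},\qquad p=(p_1,\dots,p_{k-1})=\frac{y}{\ell(z)}.
\end{equation}
We call $\phi$ a \emph{profile}. The choice $\ell=1$ gives the functions $\phi_E$. The \emph{section} $\Omega_\eta=\Omega\cap\{p=\eta\}$ is an open subset of an affine $q$-plane. It is \emph{regular} if it is nonempty and $\eta$ is a regular value of $p|_{\p\Omega}$, that is, if the plane is transversal to $\p\Omega$. By Sard's theorem, the regular sections cover a dense subset of $\Omega$.

List all finite strings of multi-indices one after another, and call the resulting sequence of multi-indices $(\alpha_j)_{j\ge1}$. Every finite string occurs in it infinitely often as a block of consecutive terms. Fix any integer $m\ge4$ and any $\delta>0$. The \emph{vertex} associated with $\phi$ is
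\begin{equation}\label{eq:vertex}
g_*(x)=\delta\sum_{j=1}^\infty N_j^{-m-1}\cos\big(N_jp_1(x)\big)\frac{x^{\alpha_j}}{\alpha_j!},\qquad N_j=2^{j!}.
\end{equation}
All derivatives of all the functions $x^\alpha/\alpha!$ have a common bound on $\ol\Omega$. Hence $g_*\in C^m(\ol\Omega)$ and $\|g_*\|_{C^m}\le C\delta$. The vertex does not depend on the sources.

\begin{theorem}\label{thm:main}
Let $\Omega$ be strictly $(k-1)$-convex, and let $\phi$ be a profile with vertex $g_*$. Let $\Sigma\subset\p\Omega$ be nonempty and open, and let $I\subset\R$ be a nonempty open interval. Suppose that $f_1,f_2\in C^\infty(\ol\Omega)$ are positive and
\begin{equation}\label{eq:data}
\Lambda_{f_1}(g_*+t\phi)=\Lambda_{f_2}(g_*+t\phi)\quad\text{on }\Sigma,\text{ for all }t\in I.
\end{equation}
Then $f_1=f_2$ on every connected component $\cD$ of a regular section with $\p\cD\cap\Sigma\ne\emptyset$. In particular, if $\Sigma=\p\Omega$, then $f_1=f_2$ in $\Omega$.
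\end{theorem}

\begin{corollary}[Arbitrary boundary patches]\label{cor:patch}
Let $\Omega$, $\Sigma$ and $I$ be as above, and let $f_1,f_2\in C^\infty(\ol\Omega)$ be positive.
\begin{enumerate}[\rm(i)]
\item Suppose that $\Omega$ is uniformly convex. There are Cartesian coordinates, depending only on $\Omega$ and $\Sigma$, such that \eqref{eq:data} for the single profile $\phi=(x_1^2+\dots+x_{k-1}^2)/(2x_n)$ implies $f_1=f_2$ in $\Omega$.
\item Suppose that $k<n$. For $1\le i<j\le n$, choose $E_{ij}\in\Gr(k-1,n)$ orthogonal to the coordinate vectors $e_i$ and $e_j$. If \eqref{eq:data} holds for each of the profiles $\phi_{E_{ij}}$, then $f_1=f_2$ in $\Omega$.
\end{enumerate}
\end{corollary}

The two parts together cover all $k$ and all strictly $(k-1)$-convex domains. Our second theorem concerns the untranslated rays $t\phi_E$. Each of its parts contains \cite[Theorem 1.1]{Lin}. The DN map of an integrable source is defined at the end of Section \ref{sec:forward}.

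\begin{theorem}\label{thm:cyl}
Let $\Omega$ be strictly $(k-1)$-convex, let $\Sigma\subset\p\Omega$ be nonempty and open, and let $\mathcal A\subset\Gr(k-1,n)$. Suppose that, for each $E\in\mathcal A$,
\[
\Lambda_{f_1}(t\phi_E)=\Lambda_{f_2}(t\phi_E)\quad\text{a.e.\ on }\Sigma
\]
for an unbounded set of $t>0$. Then $f_1=f_2$ a.e.\ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The set $\mathcal A$ is infinite, $\Sigma=\p\Omega$, and $f_1,f_2\in L^1(\Omega)$ are nonnegative.
\item $\mathcal A=\Gr(k-1,n)$, the domain is uniformly convex, and $f_1,f_2\in C^\infty(\ol\Omega)$ are positive.
\end{enumerate}
\end{theorem}

\begin{remark}[Size of the data and open cases]
The data in \cite{Lin} depend on $n+(k-1)q$ variables. Those in Corollary \ref{cor:patch}(i) form one scalar function on the arbitrarily small $n$-dimensional set $I\times\Sigma$. They need not be large, since $\delta$ may be small and $I$ may be close to $0$.

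We do not know whether Theorem \ref{thm:main} holds with vertex $0$, or with any $C^\infty$ vertex. The proof uses that $g_*$ is less smooth than the sources. For finitely many untranslated rays, the leading term \eqref{eq:limit} is certainly insufficient. It does not change when $\Delta_{V_1}\cdots\Delta_{V_r}\psi$ is added to $f$, where $\psi\in C_c^\infty(\Omega)$ is small and $\Delta_{V_i}$ is the Laplacian along $V_i=E_i^\perp$. We also do not know whether one ray suffices in Corollary \ref{cor:patch}(ii).
\end{remark}

\para{Organization of the paper}
Section \ref{sec:forward} treats the forward problem, including integrable sources. Section \ref{sec:corr} constructs the corrections of all orders, and Section \ref{sec:asymp} justifies the resulting expansion. Theorem \ref{thm:main} and Corollary \ref{cor:patch} are proved in Section \ref{sec:one}, and Theorem \ref{thm:cyl} in Section \ref{sec:cyl}.

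\section{The forward problem and integrable sources}\label{sec:forward}

The cone $\Gamma_k$ is open and convex, and its closure contains the positive semidefinite matrices. On $\Gamma_k$ the derivative $D\sigma_k$ is positive definite and $\sigma_k^{1/k}$ is concave \cite{CNS,Wang}. Consequently $\Gamma_k+\ol{\Gamma_k}\subset\Gamma_k$, and
\begin{equation}\label{eq:cone}
\sigma_k(A+B)\ge\sigma_k(A)+\sigma_k(B)\qquad\text{for }A,B\in\ol{\Gamma_k}.
\end{equation}
If $A\ge0$ has rank $k-1$ and kernel $V$, then diagonalizing $A$ gives
\begin{equation}\label{eq:firstvar}
\sigma_k(A)=0,\qquad D\sigma_k(A)[H]=\sigma_{k-1}(A)\tr(P_VH).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $O$ be bounded and open, and let $u,v\in C^2(O)\cap C(\ol O)$ with $u$ admissible. If $\sigma_k(D^2u)\ge\sigma_k(D^2v)$ in $O$ and $u\le v$ on $\p O$, then $u\le v$ in $O$.
\end{lemma}

\begin{proof}
At an interior maximum of $u+\varepsilon|x|^2-v$ we would have $D^2v-D^2u>0$, and hence $\sigma_k(D^2v)>\sigma_k(D^2u)$ by \eqref{eq:cone}. So the maximum is attained on $\p O$. Let $\varepsilon\downarrow0$.
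\end{proof}

\begin{proposition}\label{prop:forward}
Let $f\in C^\infty(\ol\Omega)$ be positive and let $g\in C^4(\p\Omega)$. Then \eqref{eq:forward} has a unique solution $u\in C^3(\ol\Omega)\cap C^\infty(\Omega)$ with $D^2u\in\Gamma_k$ on $\ol\Omega$. It is smooth on $\ol\Omega$ if $g$ is smooth. For $h\in C^4(\p\Omega)$ and $x\in\p\Omega$, the function $t\mapsto\Lambda_f(g+th)(x)$ is real analytic on $\R$.
\end{proposition}

\begin{proof}
Existence, uniqueness and regularity are the Caffarelli--Nirenberg--Spruck theorem; see \cite{CNS} and \cite[Section 3]{Wang}. The map $u\mapsto(\sigma_k(D^2u),u|_{\p\Omega})$ is polynomial from $C^{2,1/2}(\ol\Omega)$ to $C^{0,1/2}(\ol\Omega)\times C^{2,1/2}(\p\Omega)$. By Schauder theory its derivative at each solution is invertible. Since admissibility is an open condition, the analytic inverse function theorem and uniqueness give the last claim.
\end{proof}

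The rest of this section is needed only for Theorem \ref{thm:cyl}(i). Write $\Omega^r=\{x\in\Omega:\dist(x,\p\Omega)<r\}$.

\begin{proposition}\label{prop:L1}
Let $f_1,f_2\in C^\infty(\ol\Omega)$ be positive, and let $u_1,u_2$ be the corresponding solutions with boundary value $g\in C^4(\p\Omega)$. Then, with $C=C(\Omega,k)$,
\begin{equation}\label{eq:L1a}
\|\Lambda_{f_1}(g)-\Lambda_{f_2}(g)\|_{L^k(\p\Omega)}+\sup_{r>0}\frac1{r^2}\int_{\Omega^r}|u_1-u_2|\,dx\le C\|f_1-f_2\|_{L^1}^{1/k}.
\end{equation}
For $E\in\Gr(k-1,n)$, $V=E^\perp$ and $t>0$, set
\[
\mu_t^f=t^{k-1}|P_V\nu|^2\big(\Lambda_f(t\phi_E)-t\p_\nu\phi_E\big).
\]
Then $\mu_t^{f_1}\ge0$, and
\begin{equation}\label{eq:L1b}
\|\mu_t^{f_1}\|_{L^1(\p\Omega)}\le\|f_1\|_{L^1},\qquad\|\mu_t^{f_1}-\mu_t^{f_2}\|_{L^1(\p\Omega)}\le\|f_1-f_2\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A_{\rm tan}$ be the restriction of a quadratic form $A$ to $\nu^\perp$. Expansion in principal minors gives $D\sigma_k(A)[\nu\otimes\nu]=\sigma_{k-1}(A_{\rm tan})$.

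Let $u$ have a positive smooth source $f$ and boundary value $t\phi_E$, where $t\ge0$. Put $w=u-t\phi_E$ and $\beta=\p_\nu w$. By Lemma \ref{lem:comp}, $\beta$ is nonnegative and nondecreasing in $f$. On $\p\Omega$ we have $\nabla w=\beta\nu$ and $(D^2w)_{\rm tan}=\beta\,\II$. The tensor $D\sigma_k$ evaluated at a Hessian is divergence free \cite{Wang}, so
\[
\frac d{ds}\int_\Omega\sigma_k(tP_E+sD^2w)\,dx=\int_{\p\Omega}\sigma_{k-1}\big(t(P_E)_{\rm tan}+s\beta\,\II\big)\beta\,dS.
\]
Integration over $0\le s\le1$ yields
\begin{equation}\label{eq:mass}
\int_\Omega f\,dx=\int_{\p\Omega}\int_0^{\beta}\sigma_{k-1}\big(t(P_E)_{\rm tan}+s\,\II\big)\,ds\,dS.
\end{equation}
By \eqref{eq:cone} for $\sigma_{k-1}$ and by \eqref{eq:firstvar}, the integrand is at least $t^{k-1}|P_V\nu|^2$. This proves the first bound in \eqref{eq:L1b}. By subtraction it proves the second when $f_1\le f_2$. In general, as in \cite{CT}, compare both sources with a smooth $f\ge\max(f_1,f_2)$ and let $f$ tend to this maximum.

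For \eqref{eq:L1a}, take a positive smooth $h\ge|f_1-f_2|$, and let $v$ be the solution with source $h$ and boundary value $0$. By \eqref{eq:cone} and Lemma \ref{lem:comp}, $u_1+v\le u_2$ and $u_2+v\le u_1$. Hence
\[
|u_1-u_2|\le-v,\qquad|\Lambda_{f_1}(g)-\Lambda_{f_2}(g)|\le\p_\nu v.
\]
Identity \eqref{eq:mass} with $t=0$ gives $\|\p_\nu v\|_{L^k}^k\le C\|h\|_{L^1}$.

Let $\omega_r$ solve $-\Delta\omega_r=\mathbf 1_{\Omega^r}$ with zero boundary value. Then $0\le\omega_r\le Cr^2$. For small $r$ this follows from the barrier $r^2-(r-\dist(x,\p\Omega))_+^2$, and for the remaining $r$ from the uniform boundedness of $\omega_r$. As $\Delta v>0$,
\[
\int_{\Omega^r}|v|\,dx=\int_\Omega\omega_r\Delta v\,dx\le Cr^2\int_{\p\Omega}\p_\nu v\,dS.
\]
Letting $h\to|f_1-f_2|$ finishes the proof.
\end{proof}

Now let $0\le f\in L^1(\Omega)$, and approximate $f$ in $L^1$ by positive smooth $f_j$. By \eqref{eq:L1a}, the solutions converge in $L^1(\Omega)$ to a function $u$, and $\Lambda_{f_j}(g)$ converges in $L^k(\p\Omega)$. Neither limit depends on the approximation. We \emph{define} $\Lambda_f(g)$ to be the second limit, so that \eqref{eq:L1a} and \eqref{eq:L1b} remain valid.

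This is the natural DN map. By the weak continuity of Hessian measures \cite{TW}, $u$ is $k$-convex with $k$-Hessian measure $f\,dx$. Moreover, $g$ and $\Lambda_f(g)$ are its trace and normal derivative in the mean:
\[
\lim_{r\downarrow0}\frac1{r^2}\int_0^r\int_{\p\Omega}\big|u(x-s\nu)-g(x)+s\Lambda_f(g)(x)\big|\,dS\,ds=0.
\]
Indeed, this holds for each $f_j$, and \eqref{eq:L1a} is uniform in $r$.

\section{Fiberwise Poisson corrections of all orders}\label{sec:corr}

Fix a profile \eqref{eq:profile} and a positive $f\in C^\infty(\ol\Omega)$. A direct computation gives
\begin{equation}\label{eq:hess}
D^2\phi=\ell\sum_{i=1}^{k-1}\nabla p_i\otimes\nabla p_i.
\end{equation}
Thus $D^2\phi\ge0$ has rank $k-1$, and its kernel $V=V(x)$ is the direction of the section through $x$. Put $\kappa=\sigma_{k-1}(D^2\phi)>0$ and $\Delta_Vw=\tr(P_VD^2w)$. Since the sections are flat, $\Delta_V$ is the Euclidean Laplacian on each of them. By homogeneity and \eqref{eq:firstvar},
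\begin{equation}\label{eq:sigma}
t^{1-k}\sigma_k\big(D^2(t\phi+w)\big)=\kappa\Delta_Vw+\sum_{r=2}^kt^{1-r}Q_r(D^2w,\dots,D^2w),
\end{equation}
where $Q_r$ is a symmetric $r$-linear form with coefficients in $C^\infty(\ol\Omega)$.

Fix a regular section $\Omega_{\eta_0}$. Choose open balls $B'\Subset B$ centered at $\eta_0$ such that $\ol B$ consists of regular values, and set
\[
X=\ol\Omega\cap p^{-1}(\ol B),\qquad S=\p\Omega\cap p^{-1}(\ol B),\qquad S'=\p\Omega\cap p^{-1}(B').
\]
By Ehresmann's theorem there is a fiber-preserving diffeomorphism $X\cong\ol B\times\ol{\Omega_{\eta_0}}$. It turns the Dirichlet problems on the sections into a smooth family of uniquely solvable elliptic problems on a fixed compact manifold with boundary. Hence, for $\psi\in C^\infty(X)$ and $g\in C^\infty(\ol\Omega)$, the problem
\[
\kappa\Delta_Vw=\psi\ \text{ in }X,\qquad w=g\ \text{ on }S
\]
has a unique solution $w=\cP(\psi,g)\in C^\infty(X)$. The linear map $\cP$ is continuous in the $C^\infty$ topologies. It acts on each section separately, so it commutes with multiplication by smooth functions of $p$.

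Define $w_i=w_i(f,g)$ by $w_0=\cP(0,g)$ and, for $i\ge1$, by $w_i=\cP(\psi_i,0)$, where
\begin{equation}\label{eq:rec}
\psi_i=\delta_{i,k-1}f-\sum_{r=2}^k\ \sum_{i_1+\dots+i_r=i+1-r}Q_r(D^2w_{i_1},\dots,D^2w_{i_r}).
\end{equation}
Here $\delta_{i,k-1}$ is the Kronecker symbol, and only indices smaller than $i$ occur on the right. By \eqref{eq:sigma}, the series $t\phi+\sum_{i\ge0}t^{-i}w_i$ is a formal solution of $\sigma_k(D^2u)=f$. Put
\[
a_i(f,g)=\p_\nu w_i(f,g)|_{S'}.
\]
These definitions also make sense for complex $g$. To describe the dependence on $g$, write $\cE_\xi=e^{\mathsf i\xi p_1}$ for $\xi\in\R$.

\begin{definition}
Let $Y$ be $X$ or an open subset of $S'$. A continuous $r$-linear map $A:C^\infty(\ol\Omega)^r\to C^\infty(Y)$ has \emph{finite order} if
\begin{equation}\label{eq:order}
\cE_{-\xi_1-\dots-\xi_r}\,A(\cE_{\xi_1}h_1,\dots,\cE_{\xi_r}h_r)
\end{equation}
is a polynomial in $\xi\in\R^r$ whose degree is bounded independently of $h_1,\dots,h_r$. A \emph{finite order polynomial} of degree at most $d$ is a map $A(g)=\sum_{r=0}^dA^{(r)}(g,\dots,g)$, where $A^{(0)}\in C^\infty(Y)$ and the other $A^{(r)}$ are symmetric and of finite order.
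\end{definition}

By polynomial interpolation, each coefficient of \eqref{eq:order} is a linear combination of the values of \eqref{eq:order} at finitely many fixed points $\xi$. It is therefore again a continuous multilinear map of finite order. Freezing some of the arguments also preserves finite order.

\begin{lemma}\label{lem:poly}
The maps $g\mapsto w_i(f,g)$ and $g\mapsto a_i(f,g)$ are finite order polynomials. On $X\cap p^{-1}(B')$, the function $w_i(f,g)$ depends on $g$ only through $g|_{S'}$.
\end{lemma}

\begin{proof}
The map $g\mapsto\cP(0,g)$ has finite order because $\cP$ commutes with $\cE_\xi$. For the same reason, composition with $\cP(\cdot,0)$ preserves finite order. So do sums, products, symmetrization, restriction, and differential operators with smooth coefficients. Both claims now follow from \eqref{eq:rec} by induction, the second because $\cP$ acts on each section separately.
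\end{proof}

\section{Large rank \texorpdfstring{$k-1$}{k-1} asymptotics to all orders}\label{sec:asymp}

We keep the notation of Section \ref{sec:corr}. The next estimate holds above a threshold that is polynomial in $g$, and it tolerates a small nonsmooth perturbation $\tau$. We will need both features.

\begin{proposition}\label{prop:exp}
For each integer $J\ge k$ there is an integer $M$ with the following property. If $g\in C^\infty(\ol\Omega)$ and $\tau\in C^4(\ol\Omega)$ are real, and
\begin{equation}\label{eq:range}
t\ge(2+\|g\|_{C^M})^M,\qquad\|\tau\|_{C^2}\le t^{-J-1},
\end{equation}
then
\begin{equation}\label{eq:exp}
\Big|\Lambda_f(t\phi+g+\tau)-t\p_\nu\phi-\sum_{i=0}^Jt^{-i}a_i(f,g)\Big|\le Mt^{-J}\quad\text{on }S'.
\end{equation}
\end{proposition}

\begin{proof}
All constants below are independent of $g$, $\tau$ and $t$. Let $u$ be the solution with boundary value $t\phi+g+\tau$, and let $u_0$ be the solution with boundary value $0$. Put $G=\|g\|_\infty+1$. Lemma \ref{lem:comp} and \eqref{eq:cone} give $t\phi+u_0-G\le u\le t\phi+G$. Hence
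\begin{equation}\label{eq:crude}
|u-t\phi|\le G+\|u_0\|_\infty\quad\text{in }\Omega.
\end{equation}

Choose a smooth $\chi\ge0$ on $\R^{k-1}$ with $\chi=0$ on $B'$ and $\chi=1$ on $\p B$. Set $R=2G+\|u_0\|_\infty$ and $b=\cP(-1,0)$, and define on $X$
\[
w_i^\pm=w_i\big(f,g\pm R\chi(p)\big),\qquad U^\pm=t\phi+\sum_{i=0}^Jt^{-i}w_i^\pm\pm t^{-J}b+\tau.
\]
By Lemma \ref{lem:poly}, there is $M_0$ such that $K=(2+\|g\|_{C^{M_0}})^{M_0}$ bounds the $C^2(X)$ norms of $b,w_0^\pm,\dots,w_J^\pm$. Inserting $U^\pm$ in \eqref{eq:sigma} and using \eqref{eq:rec}, we find
\[
t^{1-k}\big(\sigma_k(D^2U^\pm)-f\big)=\mp t^{-J}+O(K^kt^{-J-1}).
\]
Also $t^{-1}D^2U^\pm=D^2\phi+O(K/t)$, and $\sigma_j(D^2\phi)>0$ on $\ol\Omega$ for $1\le j\le k-1$. Suppose that $t\ge CK^k$ with $C$ large. This follows from \eqref{eq:range} if $M$ is large. Then
\[
\sigma_k(D^2U^+)<f<\sigma_k(D^2U^-),
\]
and $U^-$ is admissible.

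We compare on the boundary of $O=\Omega\cap p^{-1}(B)$. On $S$ we have $U^\pm=u\pm R\chi(p)$. On $X\cap p^{-1}(\p B)$ we have $w_0^\pm=\cP(0,g)\pm R$, and $|\cP(0,g)|\le\|g\|_\infty$ by the maximum principle. The other terms of $U^\pm-t\phi$ have total size at most $1$. On this set, therefore,
\[
\pm(U^\pm-t\phi)\ge R-G=G+\|u_0\|_\infty.
\]
Together with \eqref{eq:crude}, this gives $U^-\le u\le U^+$ on $\p O$. By Lemma \ref{lem:comp} the same holds in $O$.

The three functions agree on $S'$, so $\p_\nu U^+\le\p_\nu u\le\p_\nu U^-$ there. By Lemma \ref{lem:poly}, $w_i^\pm=w_i(f,g)$ near $S'$. Thus the left side of \eqref{eq:exp} is at most $t^{-J}|\p_\nu b|+|\p_\nu\tau|\le Ct^{-J}$.
\end{proof}

In \eqref{eq:rec} one has $\sum_s(i_s+1)=i+1$. By induction,
\begin{equation}\label{eq:zero}
w_i(f,0)=0\ \text{ unless }k\text{ divides }i+1,\qquad w_{k-1}(f,0)=\cP(f,0).
\end{equation}
Taking $g=\tau=0$ and $J=k$, we obtain the limit found in \cite{Lin}, now on the boundary of any regular section of a possibly nonconvex domain:
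\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^{k-1}\big(\Lambda_f(t\phi)-t\p_\nu\phi\big)=\p_\nu\cP(f,0).
\end{equation}

\section{Recovery of the source from one ray}\label{sec:one}

Let $g_j\in C^\infty(\ol\Omega)$ be the $j$-th partial sum of \eqref{eq:vertex}. For every $M$,
\begin{equation}\label{eq:partial}
\|g_j\|_{C^M}\le C_MN_j^M,\qquad\|g_*-g_j\|_{C^2}\le CN_{j+1}^{-1}=CN_j^{-j-1}.
\end{equation}
We write $O(N^{-\infty})$ for a quantity that is $O(N^{-L})$ for every $L$. The first lemma says that the $g_j$ satisfy no nontrivial relation to this accuracy.

\begin{lemma}\label{lem:lac}
Let $Y\subset S'$ be open, and let $A$ be a finite order polynomial with values in $C^\infty(Y)$. If $A(g_j)=O(N_j^{-\infty})$ in $L^2_{\rm loc}(Y)$ as $j\to\infty$, then $A=0$.
\end{lemma}

\begin{proof}
Call $\cJ\subset\mathbb N$ \emph{rich} if every finite string of multi-indices is a final segment of $(\alpha_1,\dots,\alpha_j)$ for infinitely many $j\in\cJ$. The set $\mathbb N$ is rich. We prove the lemma under the weaker hypothesis that the decay holds along some rich set $\cJ$. We use induction on the degree $d$, the case $d=0$ being clear.

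Let $d\ge1$. Fix a multi-index $\alpha$ and put $h=x^\alpha/\alpha!$. The set
\[
\cJ'=\{j-1:\ j\in\cJ,\ j\ge2,\ \alpha_j=\alpha\}
\]
is rich. For $g\in C^\infty(\ol\Omega)$ and $N>0$, multilinear expansion gives
\begin{equation}\label{eq:harm}
A\Big(g+\frac\delta2N^{-m-1}(\cE_N+\cE_{-N})h\Big)=\sum_{l,s\in\mathbb Z}\cE_{lN}N^sA_{l,s}(g).
\end{equation}
The sum is finite, and the $A_{l,s}$ are finite order polynomials independent of $N$. Each term contributing to $l=1$ has at least one argument occupied by $h$. Hence every $A_{1,s}$ has degree at most $d-1$.

We claim that all $A_{1,s}$ vanish. If not, let $s$ be the largest index with $A_{1,s}\ne0$. For $j-1\in\cJ'$, take $g=g_{j-1}$ and $N=N_j$ in \eqref{eq:harm}. The left side is then $A(g_j)$. By continuity, \eqref{eq:partial} and $N_j=N_{j-1}^j$, each local $C^M$ norm of each $A_{l,s'}(g_{j-1})$ is at most $N^{o(1)}$.

Let $0\le\zeta\in C_c^\infty(Y)$. Multiply \eqref{eq:harm} by $N^{-s}\cE_{-N}\,\zeta\,\ol{A_{1,s}(g_{j-1})}$ and integrate over $Y$. The left side contributes $O(N^{-\infty})$ by hypothesis. Since $p|_{S'}$ is a submersion, $p_1$ has no critical point on $Y$. Repeated integration by parts therefore shows that the terms with $l\ne1$ contribute $O(N^{-\infty})$. The terms with $l=1$ and $s'<s$ contribute $O(N^{-1/2})$. We are left with
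\[
\int_Y\zeta\,|A_{1,s}(g_{j-1})|^2\,dS=O(N_j^{-1/2})=O(N_{j-1}^{-\infty}).
\]
The induction hypothesis, applied along $\cJ'$, gives $A_{1,s}=0$. This contradiction proves the claim.

The part of $\sum_sN^sA_{1,s}(g)$ that is homogeneous of degree $d-1$ in $g$ equals
\[
\frac{d\delta}2N^{-m-1}\cE_{-N}A^{(d)}(\cE_Nh,g,\dots,g).
\]
Thus $A^{(d)}(\cE_Nh,g,\dots,g)=0$ for all $N>0$. Letting $N\downarrow0$ gives $A^{(d)}(h,g,\dots,g)=0$. Since $\alpha$ was arbitrary and polynomials are dense in $C^\infty(\ol\Omega)$, we get $A^{(d)}(g,\dots,g)=0$ for all $g$. So $A$ has degree at most $d-1$, and it vanishes by the induction hypothesis.
\end{proof}

\begin{proposition}\label{prop:transfer}
Under the assumptions of Theorem \ref{thm:main},
\[
a_i(f_1,g)=a_i(f_2,g)\quad\text{on }\Sigma\cap S'
\]
for all $i\ge0$ and all $g\in C^\infty(\ol\Omega)$.
\end{proposition}

\begin{proof}
By the analyticity in Proposition \ref{prop:forward}, \eqref{eq:data} holds for all real $t$. Let $A_i(g)$ be the restriction of $a_i(f_1,g)-a_i(f_2,g)$ to $\Sigma\cap S'$. Fix $J\ge k$, an integer $M$ that works in Proposition \ref{prop:exp} for both sources, and any $L>M^2$.

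For large $j$, \eqref{eq:partial} shows that \eqref{eq:range} holds with $g=g_j$, $\tau=g_*-g_j$ and $t=rN_j^L$, where $r=1,\dots,J+1$. Subtracting the two expansions gives
\[
\sum_{i=0}^Jr^{-i}N_j^{-Li}A_i(g_j)=O(N_j^{-LJ}),\qquad r=1,\dots,J+1,
\]
uniformly on $\Sigma\cap S'$. The Vandermonde matrix $(r^{-i})$ is invertible, so $A_i(g_j)=O(N_j^{-L})$ for $i<J$. As $J$ and $L$ may be taken arbitrarily large, $A_i(g_j)=O(N_j^{-\infty})$ for each $i$. Lemmas \ref{lem:poly} and \ref{lem:lac} give $A_i=0$.
\end{proof}

Next we find a linear inverse problem inside the coefficients $a_i$.

\begin{lemma}\label{lem:symbol}
Let $h\in C^\infty(\ol\Omega)$ and $\rho=f/(\kappa\ell)$. Define $Y_0=\cP(0,h)$ and
\begin{equation}\label{eq:Y}
\Delta_VY_r=\rho\,Y_{r-1}\ \text{ in }X,\qquad Y_r=0\ \text{ on }S,\qquad r\ge1.
\end{equation}
Let $v_r(g)$ be the part of $w_{kr}(f,g)$ that is linear in $g$. Then $\cE_{-\xi}v_r(\cE_\xi h)$ is a polynomial in $\xi$ of degree at most $2r$, and the coefficient of $\xi^{2r}$ is $Y_r$.
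\end{lemma}

\begin{proof}
Put $\varepsilon=t^{-k}$ and $w=\cP(f,0)$. By \eqref{eq:zero}, the formal solution with $g=0$ is $t(\phi+\varepsilon w+\cdots)$, and the bracket is a power series in $\varepsilon$. The linearized operator at this solution, divided by $t^{k-1}$, therefore has the form
\[
v\mapsto\kappa\Delta_Vv+\sum_{s\ge1}\varepsilon^sL_s[D^2v].
\]
Here the $L_s$ are linear forms with smooth coefficients, and $L_1[H]=D^2\sigma_k(D^2\phi)[D^2w,H]$. Taking the part linear in $g$ of the formal equation, we obtain $v_0=\cP(0,g)$ and
\[
\kappa\Delta_Vv_r=-\sum_{s=1}^rL_s[D^2v_{r-s}],\qquad v_r|_S=0,\qquad r\ge1.
\]

Let $H=\nabla p_1\otimes\nabla p_1$. Conjugation by $\cE_\xi$ leaves $\cP$ unchanged, and turns $D^2$ into $-\xi^2H$ plus terms of lower degree in $\xi$. By induction, $\cE_{-\xi}v_r(\cE_\xi h)$ has degree at most $2r$. For $r\ge1$, its coefficient $\widetilde Y_r$ of $\xi^{2r}$ vanishes on $S$ and satisfies $\kappa\Delta_V\widetilde Y_r=L_1[H]\widetilde Y_{r-1}$.

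It remains to compute $L_1[H]$. For small $s$, \eqref{eq:hess} shows that $D^2\phi+sH$ is positive semidefinite with kernel $V$, and that $\sigma_{k-1}(D^2\phi+sH)=(1+s/\ell)\kappa$. By \eqref{eq:firstvar},
\[
L_1[H]=\frac d{ds}\Big|_{s=0}D\sigma_k(D^2\phi+sH)[D^2w]=\frac{\kappa\Delta_Vw}{\ell}=\frac f\ell.
\]
Hence $\widetilde Y_r=Y_r$.
\end{proof}

We use two known uniqueness theorems.
\begin{enumerate}[(A)]
\item (Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite[Theorem 1.1]{DKSU}.) Let $\cD\subset\R^q$, $q\ge2$, be a bounded connected smooth domain. The products of pairs of harmonic functions in $C^\infty(\ol\cD)$ that vanish on a given closed proper subset of $\p\cD$ span a dense subspace of $L^1(\cD)$.
\item (Kre\u\i n's theorem for strings; see \cite{KK,DM}.) Let $\rho\in C^\infty([0,L])$ be positive. For $\lambda>0$, let $Y(\cdot,\lambda)$ solve $Y''=\lambda\rho Y$ with $Y(0)=1$ and $Y(L)=0$. Then the function $\lambda\mapsto Y'(0,\lambda)$ determines $\rho$.
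\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cD$ be a component of the regular section $\Omega_{\eta_0}$ with $\p\cD\cap\Sigma\ne\emptyset$. Let $\rho_j$ and $Y_r^{(j)}$ be the functions of Lemma \ref{lem:symbol} for $f_j$. By Proposition \ref{prop:transfer}, $\p_\nu v_r(\cE_\xi h)$ on $\Sigma\cap S'$ is the same for both sources. For $r\ge1$ the function $v_r$ vanishes on $S$, so $\p_\nu(\cE_{-\xi}v_r)=\cE_{-\xi}\p_\nu v_r$ there. Comparing the coefficients of $\xi^{2r}$, and recalling that $Y_r^{(j)}=0$ on $S$, we obtain
\begin{equation}\label{eq:cauchy}
\nabla Y_r^{(1)}=\nabla Y_r^{(2)}\quad\text{on }\Sigma\cap\p\cD,\text{ for all }r\ge1\text{ and all }h.
\end{equation}

Suppose that $q\ge2$. Let $H_1,H_2\in C^\infty(\ol\cD)$ be harmonic and vanish on $\p\cD\setminus\Sigma$. Take for $h$ a smooth extension of $H_1$. Then $Z=Y_1^{(1)}-Y_1^{(2)}$ satisfies $\Delta Z=(\rho_1-\rho_2)H_1$ in $\cD$ and vanishes on $\p\cD$. Green's formula and \eqref{eq:cauchy} give
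\[
\int_\cD(\rho_1-\rho_2)H_1H_2=0.
\]
By (A), $\rho_1=\rho_2$ on $\cD$.

Suppose that $q=1$. Identify $\cD$ isometrically with $(0,L)$ so that the endpoint $0$ lies in $\Sigma$. Choose $h$ with $h(0)=1$ and $h(L)=0$. For small $|\lambda|$, the series $\sum_{r\ge0}\lambda^rY_r^{(j)}$ converges in $C^2([0,L])$. By \eqref{eq:Y}, its sum is the solution in (B) for $\rho_j$. Since $Y_0^{(1)}=Y_0^{(2)}$, \eqref{eq:cauchy} shows that the two functions $Y'(0,\lambda)$ agree for small $\lambda$. By analyticity they agree for all $\lambda>0$, and (B) gives $\rho_1=\rho_2$.

In both cases $f_1=f_2$ on $\cD$, because $\kappa\ell$ does not depend on the source. If $\Sigma=\p\Omega$, this applies to every component of every regular section. These cover a dense subset of $\Omega$.
\end{proof}

The following observation is used here and in Section \ref{sec:cyl}.

\begin{lemma}\label{lem:ball}
Let $\Omega$ be uniformly convex, and let $\Sigma\subset\p\Omega$ be nonempty and open. There is an open ball $O$, disjoint from $\ol\Omega$, such that
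\begin{equation}\label{eq:ball}
(a-x)\cdot\nu(x)<0\qquad\text{for }a\in O,\ x\in\p\Omega\setminus\Sigma.
\end{equation}
Every segment from a point of $\Omega$ to a point of $O$ meets $\Sigma$.
\end{lemma}

\begin{proof}
By strict convexity, the inequality holds when $a$ is a point of $\Sigma$. Since $\p\Omega\setminus\Sigma$ is compact, it holds for all nearby $a$. At the point $x$ where a segment directed towards $a$ leaves $\Omega$, we have $(a-x)\cdot\nu(x)\ge0$. Hence $x\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patch}]
(i) Place the origin in the ball $O$ of Lemma \ref{lem:ball}, and rotate so that $x_n>0$ on $\ol\Omega$. Take $\ell=x_n$. By convexity, each nonempty section is connected and regular. Its plane $\{y=\eta x_n\}$ contains the origin, so its boundary meets $\Sigma$. Theorem \ref{thm:main} applies to all sections.

(ii) The boundary $\p\Omega$ is connected. Otherwise $\R^n\setminus\ol\Omega$ would have a bounded component. At a point of its closure farthest from the origin, the mean curvature of $\p\Omega$ would be negative.

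Let $\Sigma_*\supset\Sigma$ be the largest open subset of $\p\Omega$ on which \eqref{eq:data} holds for all the profiles $\phi_{E_{ij}}$. By Theorem \ref{thm:main} and connectedness, it suffices to show that $\Sigma_*$ is closed.

Let $x_0\in\ol{\Sigma_*}$. After permuting and reflecting the coordinates, a neighborhood of $x_0$ in $\p\Omega$ is a graph $x_n=\psi(x')$ over an open box $Q\subset\R^{n-1}$, and for some $r>0$ the collars
\[
C(R)=\{x:\ x'\in R,\ 0<x_n-\psi(x')<r\},\qquad R\subset Q,
\]
lie in $\Omega$. Call an open box $R\subset Q$ \emph{good} if the graph over it lies in $\Sigma_*$. A good box exists.

Let $R$ be good, and let $R'$ be obtained by enlarging its $i$-th side to that of $Q$. For $x\in C(R')$, consider $C(R')\cap(x+\operatorname{span}\{e_i,e_n\})$. This set is connected, it lies in the section of $\phi_{E_{in}}$ through $x$, and its closure meets $\Sigma_*$. Theorem \ref{thm:main} gives $f_1(x)=f_2(x)$ whenever that section is regular. By density, $f_1=f_2$ in $C(R')$.

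Let $u_1,u_2$ be the solutions for any one of the boundary values under consideration. In the connected set $C(R')$, their difference solves the linear equation
\[
\Big(\int_0^1D\sigma_k\big(sD^2u_1+(1-s)D^2u_2\big)\,ds\Big)[D^2(u_1-u_2)]=0.
\]
This equation is uniformly elliptic with $C^1$ coefficients, and $u_1-u_2$ has zero Cauchy data on the graph over $R$. By unique continuation \cite[Section 17.2]{Hor}, $u_1=u_2$ in $C(R')$. Hence $R'$ is good. After $n-1$ such steps $Q$ is good, and so $x_0\in\Sigma_*$.
\end{proof}

\section{Recovery of the source from untranslated rays}\label{sec:cyl}

In this section $\phi=\phi_E$, so that $\kappa=1$ and $V=E^\perp$ is constant. Set
\[
\mathcal Z_V=\{\zeta\in\mathbb C^n:\ \zeta\cdot P_V\zeta=0\},
\]
where the product is bilinear. For $\zeta\in\mathcal Z_V$, the function $e^{\zeta\cdot x}$ is harmonic on every section. The next formula extends the reconstruction formula of \cite{Lin} from the real subspace $E$ to this complex hypersurface.

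\begin{proposition}\label{prop:formula}
If $0\le f\in L^1(\Omega)$ and $\zeta\in\mathcal Z_V$, then
\[
\int_\Omega fe^{\zeta\cdot x}\,dx=\lim_{t\to\infty}\int_{\p\Omega}\mu_t^f\,e^{\zeta\cdot x}\,dS.
\]
\end{proposition}

\begin{proof}
Since \eqref{eq:L1b} is uniform in $t$, we may assume that $f$ is smooth and positive. Let $\mu=|P_V\nu|^2\p_\nu\cP(f,0)$ on the boundaries of the regular sections, and let $\mu=0$ on the rest of $\p\Omega$.

The Jacobian of $P_E|_{\p\Omega}$ is $|P_V\nu|$. By Sard's theorem and the coarea formula, almost every boundary point with $P_V\nu\ne0$ lies on the boundary of a regular section. Hence \eqref{eq:limit} gives $\mu_t^f\to\mu$ almost everywhere, and $\mu\ge0$.

The outer normal of a regular section within its plane is $P_V\nu/|P_V\nu|$. The coarea formula and Green's formula on the sections give, first for $\zeta=0$ and then for all $\zeta\in\mathcal Z_V$,
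\[
\int_{\p\Omega}\mu\,e^{\zeta\cdot x}\,dS=\int_\Omega fe^{\zeta\cdot x}\,dx.
\]
In particular $\int\mu=\int f\ge\int\mu_t^f$, by \eqref{eq:L1b}. Therefore $\int|\mu_t^f-\mu|\le2\int(\mu-\mu_t^f)_+$. The right side tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}(i)]
We argue as for the X-ray transform with infinitely many directions \cite{SSW}. By Proposition \ref{prop:formula}, the entire function $\zeta\mapsto\int_\Omega(f_1-f_2)e^{\zeta\cdot x}\,dx$ vanishes on the cone $\mathcal Z_{E^\perp}$ for each $E\in\mathcal A$. So does each homogeneous term $H$ of its Taylor series.

These cones are distinct, since $\mathcal Z_{E^\perp}\cap\R^n=E$. Each is an algebraic hypersurface. If $H\ne0$, each cone is therefore a union of some of the finitely many irreducible components of $\{H=0\}$. This is impossible for infinite $\mathcal A$. Thus the entire function vanishes, and $f_1=f_2$ almost everywhere.
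\end{proof}

We now make the assumptions of part (ii) and put $F=f_1-f_2$. For $V\in\Gr(q,n)$, let $W_V$ solve $\Delta_VW_V=F$ with zero boundary values on the sections parallel to $V$. All nonempty sections are regular. By elliptic regularity with parameters, $W_V(x)$ is jointly smooth in $(x,V)$ as long as $x\in\ol\Omega$ and $x+V$ meets $\Omega$. For $x\in\p\Omega$ with $P_V\nu(x)\ne0$, put
\[
\mu(x,V)=|P_V\nu(x)|^2\,\p_\nu W_V(x).
\]
By \eqref{eq:limit}, $\mu(x,V)=0$ for $x\in\Sigma$. The flux through the rest of the boundary is not measured. The key point is that it does not change when the section is rotated.

\begin{lemma}\label{lem:rot}
Let $\cD$ be a nonempty section parallel to $V$ with $\p\cD\cap\Sigma\ne\emptyset$. For every $x\in\p\cD$, the differential of $\mu(x,\cdot)$ vanishes at $V$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_q$ be an orthonormal basis of $V$, and let $e\perp V$ be a unit vector. Write $\p_i=v_i\cdot\nabla$, $\nu_i=v_i\cdot\nu$, $\p_e=e\cdot\nabla$ and $\nu_e=e\cdot\nu$. Let $V_i(s)$ be the plane obtained by replacing $v_i$ with $v_i\cos s+e\sin s$. As $i$ and $e$ vary, the velocities of these curves span the tangent space of $\Gr(q,n)$ at $V$.

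Put $Z_i=\p_sW_{V_i(s)}|_{s=0}$ and $\psi=2\p_eW_V$. Differentiating the Dirichlet problem gives, near $\ol\cD$,
\begin{equation}\label{eq:stokes}
\Delta_VZ_i=-\p_i\psi,\qquad Z_i|_{\p\Omega}=0.
\end{equation}
On $\Sigma\cap\p\cD$ we also have $\nabla Z_i=0$ and $\psi=0$. Extend $Z_i|_\cD$ and $\psi|_\cD$ by zero across a small piece of $\Sigma\cap\p\cD$, within the plane of $\cD$. The differential equation in \eqref{eq:stokes} then still holds in the sense of distributions. It implies that the functions
\[
\psi+\sum_j\p_jZ_j\qquad\text{and}\qquad\p_iZ_j-\p_jZ_i
\]
are harmonic in the enlarged connected domain. They vanish on an open subset, and hence on $\ol\cD$.

At a point of $\p\cD$ we have $\p_jZ_i=\nu_j\p_\nu Z_i$ and $\psi=2\nu_e\p_\nu W_V$. Therefore
\[
|P_V\nu|^2\p_\nu Z_i=\sum_j\nu_j^2\,\p_\nu Z_i=\nu_i\sum_j\nu_j\p_\nu Z_j=-2\nu_i\nu_e\p_\nu W_V.
\]
Since $\p_s|P_{V_i(s)}\nu|^2=2\nu_i\nu_e$ at $s=0$, this says that $\p_s\mu(x,V_i(s))=0$ at $s=0$.
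\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}(ii)]
Let $O$ be the ball of Lemma \ref{lem:ball}, and let $x\in\p\Omega\setminus\Sigma$. The set of $V$ for which $x+V$ meets $O$ is open. It is also connected, being the image of the connected bundle $\{(a,V):a\in O,\ a-x\in V\}$. By Lemma \ref{lem:ball}, each such plane $x+V$ cuts out a nonempty section whose boundary meets $\Sigma$. By Lemma \ref{lem:rot}, $\mu(x,V)$ has a constant value $\mu(x)$ on this set. The function $\mu$ is continuous on the compact set $\p\Omega\setminus\Sigma$. Put $\mu=0$ on $\Sigma$, and consider the finite signed measure
\[
G=F\mathbf 1_\Omega\,dx-\mu\,dS.
\]
We show that $G=0$.

Fix $a\in O$. Let $\mathcal C$ be the set of unit vectors $\omega$ for which the half-line $a+\R_+\omega$ meets $\Omega$, and let $x_\omega$ be its exit point. By \eqref{eq:ball}, $\p\Omega\setminus\Sigma$ is a compact subset of $\{x_\omega:\omega\in\mathcal C\}$. For $\omega\in\mathcal C$ define
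\[
\Phi(\omega)=\int_0^\infty(F\mathbf 1_\Omega)(a+s\omega)s^{q-1}\,ds-\frac{\mu(x_\omega)|x_\omega-a|^{q-1}}{\omega\cdot\nu(x_\omega)},
\]
and put $\Phi=0$ elsewhere. Since $\mu(x_\omega)=\mu(x_\omega,V)$ for every $V\ni\omega$, the function $\Phi$ is continuous on $\mathbb S^{n-1}$.

On each nonempty section $\cD=\Omega\cap(a+V)$, the divergence theorem gives
\[
\int_\cD F=\int_{\p\cD}\frac{\mu}{|P_V\nu|}.
\]
In polar coordinates about $a$, this says that $\int_{\mathbb S^{n-1}\cap V}\Phi=0$. The same is trivially true when the section is empty. An even continuous function with zero integral over all great $(q-1)$-spheres is zero; see \cite[Chapter III]{Hel}, the case $q=1$ being obvious. So the even part of $\Phi$ vanishes. As $\mathcal C$ lies in an open hemisphere, $\Phi=0$.

We conclude with a moment argument of the kind used for the divergent beam transform \cite{HSSW}. After shrinking $O$, there is a nonempty open set of $\theta\in\R^n$ such that $\theta\cdot(x-a)>0$ for all $x\in\ol\Omega$ and $a\in O$. Since $1-k=q-n$, polar coordinates in $\R^n$ give
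\[
\int\big(\theta\cdot(x-a)\big)^{1-k}\,dG(x)=\int_{\mathcal C}(\theta\cdot\omega)^{1-k}\Phi(\omega)\,d\omega=0.
\]
This holds for every $a\in O$. Differentiating in $a$ in the direction $\theta$, we get $\int(\theta\cdot(x-a))^{-j}\,dG=0$ for all integers $j\ge k-1$. By the Weierstrass theorem, $G$ annihilates every continuous function of $\theta\cdot x$. Its Fourier transform, which is entire, therefore vanishes on an open subset of $\R^n$. Hence $G=0$, and $F=0$ in $\Omega$.
\end{proof}

\end{document}
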